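\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\mathrm e}}

\begin{document}

\title[Long cycles on the hypercube]{Long cycles in the interchange process on the hypercube: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Koteck\'y, Mi\l{}o\'s and Ueltschi on long cycles in the interchange process on the hypercube. It uses no result from percolation theory. A separate argument removes the time average from the theorem.
\end{abstract}

\maketitle

\section{Introduction}

In the interchange process, edges of a graph are drawn at random, and each one exchanges the particles at its two ends. One asks how many exchanges are needed before the resulting permutation has long cycles. Such cycles are known to appear on trees \cite{Ang,Ham}, on the complete graph \cite{Sch,Ber}, on the Hamming graph \cite{AKM}, and on $\bbZ^d$ for $d\ge5$ \cite{ES}. For the hypercube with $N=2^n$ vertices, Koteck\'y, Mi\l{}o\'s and Ueltschi \cite{KMU} showed that after $cN$ exchanges, $c>\frac12$, a positive fraction of the vertices lie in cycles longer than a power of $N$, on average over a short time window. Hermon and Salez \cite{HS} obtained cycles of order $N$ at the later times of order $Nn$.

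The proof in \cite{KMU} follows Berestycki \cite{Ber} in comparing cycles with percolation clusters. For $c\le1$ it rests on the giant component theorem of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}, and on the finer fact that nearly every vertex has order $n$ neighbours in the giant component. For $c>1$ it uses a martingale concentration argument instead. In both cases it calls on cluster size estimates of Bollob\'as, Kohayakawa and \L{}uczak \cite{BKL}. Poudevigne-Auboiron \cite{Pou} does without percolation on random regular graphs, using only that the number of cycles lies between $0$ and $N$; see also \cite{Kli}. That argument needs windows of more than $N$ steps, so it reaches neither the threshold $\frac12$ nor short windows.

We prove the full theorem of \cite{KMU} without any of these inputs, by one argument for all $c>\frac12$. Let $F_t$ be the number of cycles at time $t$ that were built by mergings alone. Trivially $F_s\ge N-s$. Comparing two binomial expressions shows that $t\,\bbE F_t$ is essentially at least $s\,\bbE F_s$ for $t\approx cN$ and a suitable $s<N/2$. The trivial bound at time $s$ then gives all that we need at time $t$. This is Lemma~\ref{L:pure}, the new step.

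The idea of detecting splittings through the number of cycles is from \cite{Ber}. The two uses of isoperimetry, in Lemmas~\ref{L:drift} and~\ref{L:impure}, are from \cite{KMU}, and we reprove them. The link between trees and cycles goes back to D\'enes \cite{Den}, and Berestycki and Durrett \cite{BD} used it to count cycles on the complete graph. Our comparison of two times is a one-sided form of the duality for tree components of Erd\H{o}s and R\'enyi \cite{ER}; in this form no trees have to be enumerated. Related bounds on the excess of percolated graphs are obtained by other means in \cite{HY}.

Weighting permutations by $\theta^{\#\text{cycles}}$, with an integer $\theta\ge2$, leads to quantum spin systems; see \cite{Toth} for $\theta=2$. There the log-convexity of the partition function gives results at fixed times \cite{Pou}, but it says nothing when $\theta=1$. Section~\ref{S:fixed} provides a substitute. It is a complement, and the proof of the main theorem does not use it.

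\section{Setting and results}

The hypercube $Q_n=\{0,1\}^n$ has $N=2^n$ vertices and $Nn/2$ edges, two vertices being adjacent when they differ in one coordinate. Let $e_1,e_2,\dots$ be independent uniform edges. Put $\sigma_0=\mathrm{id}$ and $\sigma_t=\tau_{e_t}\circ\sigma_{t-1}$, where $\tau_e$ transposes the endpoints of $e$. We write $V_t(\ell)$ for the union of the cycles of $\sigma_t$ with more than $\ell$ vertices. Times are integers and logarithms are in base $2$.

For $c>\frac12$, define
\begin{equation}\label{E:eta}
b=c\,\e^{2-4c},\qquad
\eta_*(c)=\frac12\Bigl(1-\frac1c\Bigr)+\frac{b(1-b)}{2c^2}
=\frac{(c-b)(b+c-1)}{2c^2}.
\end{equation}
As $b$ decreases with $c$, we have $0<b<\frac12$. Moreover, with $x=2c-1>0$,
\begin{equation}\label{E:tanh}
b+c=\frac{1+x}{1+\tanh x}>1 .
\end{equation}
Hence $\max\{0,\frac12(1-\frac1c)\}<\eta_*(c)<\frac12$. The main result is \cite[Theorem~2.2]{KMU}, with a constant that is now explicit for every $c>\frac12$.

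\begin{theorem}\label{T:main}
Let $c>\frac12$ and $0<\eta<\eta_*(c)$, and let $\Delta_n>0$ satisfy $\Delta_n n/\log n\to\infty$. There is $n_0$ such that
\[
\frac1{\Delta_nT}\sum_{t=T+1}^{\lfloor(1+\Delta_n)T\rfloor}
\bbE\Bigl(\frac{|V_t(N^a)|}N\Bigr)\ge\eta-a
\]
whenever $n>n_0$, $T>cN$ and $a>0$. In particular, $\eta=\frac12(1-\frac1c)$ is allowed when $c>1$.
\end{theorem}

The proof is in Section~\ref{S:proof}. The same bound holds at each single time, a statement that we have not found in the literature.

\begin{theorem}\label{T:fixed}
Let $c>\frac12$ and $0<\eta<\eta_*(c)$. There is $n_0$ such that $\bbE|V_t(N^a)|\ge(\eta-a)N$ whenever $n>n_0$, $t>cN$ and $a>0$.
\end{theorem}

From now on, $v_t=\bbE|V_t(N^a)|/N$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $n\to\infty$, and are uniform in $a$ and in all time variables.

\section{Occurrence of long cycles}\label{S:proof}

\subsection{Number of cycles vs volume of long cycles}

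Let $N_t$ be the number of cycles of $\sigma_t$. If the endpoints of $e_{t+1}$ lie in different cycles of $\sigma_t$, these cycles merge. If they lie in the same cycle, it splits into two arcs, one starting at each endpoint.

We use the classical isoperimetric inequality of the hypercube: for a uniform edge $e$ and a nonempty set $A\subset Q_n$,
\begin{equation}\label{E:iso}
\bbP(e\subset A)\le\frac{|A|\log|A|}{Nn}.
\end{equation}
Here is its standard entropy proof (see \cite[Chapter 4]{BLM}). If $A$ contains $m$ edges and $X=(X_1,\dots,X_n)$ is uniform on $A$, then
\[
\log|A|=H(X)\ge\sum_{i=1}^nH(X_i\mid X_j,\ j\ne i)=2m/|A|.
\]

\begin{lemma}\label{L:drift}
For all $t\ge0$ and $a>0$, we have $\bbE(N_{t+1}-N_t)\le2(a+v_t)-1$.
\end{lemma}

\begin{proof}
The left side is $2p-1$, where $p$ is the probability of a splitting. Given $\sigma_t$, by \eqref{E:iso}, a cycle $C$ splits with probability at most $a|C|/N$ if $|C|\le N^a$, and at most $|C|/N$ otherwise. Summing over the cycles gives $p\le a+v_t$.
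\end{proof}

It therefore suffices to show that $\bbE N_t$ decreases at a rate bounded away from $1$.

\subsection{Upper bound on the rate of loss of pure cycles}

We call a cycle \emph{pure} if it was built by mergings alone. More precisely, all cycles of $\sigma_0$ are pure, a merging of two pure cycles yields a pure cycle, and every other merging or splitting yields \emph{impure} cycles. Let $F_t$ be the number of pure cycles of $\sigma_t$.

We have $F_{t+1}=F_t-1$ if $e_{t+1}$ meets a pure cycle, and $F_{t+1}=F_t$ otherwise. The union of the pure cycles can only shrink. Thus
\begin{equation}\label{E:F}
F_t\ge N-t,\qquad\text{and}\qquad r_t:=\bbE(F_t-F_{t+1})\ \text{ is nonincreasing in }t.
\end{equation}

\begin{lemma}\label{L:pure}
Let $c>\frac12$. For all $t\ge cN$, we have $r_t\le1-2\eta_*(c)+o(1)$.
\end{lemma}

\begin{proof}
A set $A$ of $k$ vertices is the vertex set of a pure cycle of $\sigma_t$ if and only if exactly $k-1$ terms of $e_1,\dots,e_t$ meet $A$, and they form a spanning tree of $A$. This follows by induction on $t$. Indeed, if $e_t$ misses $A$, neither property changes at step $t$. If $e_t$ meets $A$, each property says that $e_t$ joins the two parts of a partition of $A$ into sets that had this property at time $t-1$.

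For $t\ge k-1$, the probability of this event is therefore
\[
p_t(A)=\binom t{k-1}\,w_A\,(1-\beta_A)^{t-k+1},
\]
where $w_A$ is the probability that $k-1$ independent uniform edges form a spanning tree of $A$, and $\beta_A\le2k/N$ is the probability that a uniform edge meets $A$.

We compare the times $s=\lfloor bN\rfloor$ and $u=\lfloor cN\rfloor$. Let $k\le n$, with $n$ large. Since $\binom u{k-1}\ge(u/s)^{k-1}\binom s{k-1}$,
\[
u\,p_u(A)\ge s\,p_s(A)\,\Bigl[\frac us\Bigl(1-\frac{2k}N\Bigr)^{(u-s)/k}\Bigr]^k .
\]
Uniformly in $k\le n$, the bracket tends to $\frac cb\,\e^{-2(c-b)}=\e^{2(b+c-1)}$, which exceeds $1$ by \eqref{E:tanh}. So for large $n$ we have $u\,p_u(A)\ge s\,p_s(A)$ whenever $|A|\le n$. We sum over these sets. At most $N/n$ cycles have more than $n$ vertices, so
\[
u\,\bbE F_u\ge s\,(\bbE F_s-N/n)\ge s\,(N-s-N/n).
\]
For $t\ge u$, the monotonicity in \eqref{E:F} now gives
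\[
r_t\le\frac{r_0+\dots+r_{u-1}}u=\frac{N-\bbE F_u}u
\le\frac1c-\frac{b(1-b)}{c^2}+o(1),
\]
which is the claim by \eqref{E:eta}.
\end{proof}

\subsection{Upper bound on the number of impure cycles}

\begin{lemma}\label{L:impure}
For all $t\ge0$, we have $\bbE(N_t-F_t)\le\bigl(N+4t\log(4n)\bigr)/n$.
\end{lemma}

\begin{proof}
Call a cycle \emph{short} if it has at most $n$ vertices. There are at most $N/n$ other cycles. The number of short impure cycles starts at $0$. A merging cannot raise it: if the result is short and impure, so was one of the two parts. A splitting at step $i+1$ raises it by at most $2$, and only if
\begin{equation}\label{E:chord}
e_{i+1}=\{x,\sigma_i^{\,j}(x)\}\quad\text{for some $x\in Q_n$ and $1\le j\le n$.}
\end{equation}
It remains to show that \eqref{E:chord} has probability at most $2\log(4n)/n$, given $\sigma_i$.

Regard each short cycle of $\sigma_i$ as a single arc, and cut the other cycles into arcs of between $n$ and $2n$ vertices. Form the union of each arc with the next arc on its cycle (possibly itself). These unions have sizes at most $4n$, their sizes add up to at most $2N$, and every edge of the form \eqref{E:chord} lies inside one of them. Summing \eqref{E:iso} over the unions gives the bound.
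\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Let $T>cN$ and $L\ge1$. Since $N_{T+L}\ge F_{T+L}$, Lemmas~\ref{L:pure} and~\ref{L:impure} give
\begin{equation}\label{E:slope}
\begin{split}
\frac{\bbE(N_{T+L}-N_T)}L
&\ge-\frac1L\sum_{t=T}^{T+L-1}r_t-\frac{\bbE(N_T-F_T)}L\\
&\ge2\eta_*(c)-1-o(1)-O\Bigl(\frac{T\log n}{Ln}\Bigr).
\end{split}
\end{equation}
Take $L=\lfloor\Delta_nT\rfloor$. As $\Delta_nT\ge\Delta_nN/2\to\infty$, we have $1-o(1)\le L/(\Delta_nT)\le1$, and the last error term is $o(1)$ by the assumption on $\Delta_n$. Lemma~\ref{L:drift} and \eqref{E:slope}, with $T+1$ in place of $T$, yield
\[
\frac1L\sum_{t=T+1}^{T+L}v_t\ge\eta_*(c)-o(1)-a .
\]
Multiplying by $L/(\Delta_nT)$ changes the lower bound into one that is still at least $\eta_*(c)-o(1)-a$. Since $\eta<\eta_*(c)$, the theorem follows. \hfill$\square$

\section{Long cycles at a fixed time}\label{S:fixed}

\subsection{Lower bound on the change of the drift}

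We show that the drift of the number of cycles cannot drop quickly. It is convenient to discount the largest cycles, so we set
\[
\varphi(k)=\max\{1-4k/N,\,0\},\qquad
\Phi_t=\sum_{C\text{ cycle of }\sigma_t}\varphi(|C|),\qquad
D_t=\bbE(\Phi_t-\Phi_{t-1}).
\]
Note that $N_t-4\le\Phi_t\le N_t$.

\begin{lemma}\label{L:mono}
The sequence $t(D_t+4)$, $t\ge1$, is nondecreasing.
\end{lemma}

\begin{proof}
Let $\gamma$ be a cyclic permutation of a set $A$ of $k\le N/4$ vertices, and put $\beta=2k/N\le\frac12$. The restriction of $\sigma_t$ to $A$ is a Markov chain on the injections $A\to Q_n$, which stays put with probability at least $1-\beta$. Its transition matrix is thus $(1-\beta)I+\beta R$, where $R$ has nonnegative entries. Hence
\[
\bbP(\gamma\text{ is a cycle of }\sigma_t)=\sum_{m\ge0}R^m(\mathrm{id},\gamma)\,q_m(t),
\qquad q_m(t)=\binom tm\beta^m(1-\beta)^{t-m}.
\]
Fix $m$, write $q=q_m$, and let $g(t)=t\,(q(t)-q(t-1))$. The identity $(1-\beta)\,t\,q(t-1)=(t-m)\,q(t)$ gives $(1-\beta)g(t)=(m-\beta t)\,q(t)$. In particular, $q(t+1)-q(t)$ and $m-\beta(t+1)$ cannot have opposite signs, so
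\[
(1-\beta)\bigl(g(t+1)-g(t)\bigr)
=\bigl(m-\beta(t+1)\bigr)\bigl(q(t+1)-q(t)\bigr)-\beta q(t)\ge-\beta q(t).
\]
Thus $g(t+1)-g(t)\ge-4k\,q(t)/N$. Multiply by $\varphi(k)R^m(\mathrm{id},\gamma)$ and sum over $m$ and $\gamma$, to get
\[
(t+1)D_{t+1}-tD_t\ge-\frac4N\,\bbE\sum_{C\text{ cycle of }\sigma_t}|C|\,\varphi(|C|)\ge-4.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T:fixed}}

Since $\eta<\frac12$, we may assume that $a<\frac12$. Merging two cycles of lengths $i\le j$ lowers $\Phi_t$ by $\varphi(i)+\varphi(j)-\varphi(i+j)$, and the reverse splitting raises it by the same amount. This amount lies in $[\varphi(i),1]$, because $\varphi$ is nonincreasing and convex with $\varphi(0)=1$. In particular, $|D_t|\le1$.

By \eqref{E:iso}, the probability that $e_{t+1}$ lies inside $V_t(N^a)$, or inside a cycle of length at most $N^a$, is at most $a+v_t$. Every other edge merges two cycles, one of which has length at most $N^a$. Therefore
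\begin{equation}\label{E:D}
D_{t+1}\le2(a+v_t)-1+4N^{-1/2}.
\end{equation}

By continuity, there is $\eps>0$ such that $c'=(1-\eps)c>\frac12$ and $\eta_*(c')-3\eps>\eta$. Given $t>cN$, let $L=\lfloor\eps t\rfloor$ and $T=t-L>c'N$. For $T<j\le t$ we have $j/(t+1)\ge1-\eps$, so Lemma~\ref{L:mono} gives
\[
D_{t+1}\ge(1-\eps)(D_j+4)-4\ge D_j-5\eps .
\]
Averaging over $j$, and using \eqref{E:slope} with $c'$ in place of $c$, we obtain
\[
D_{t+1}\ge\frac{\bbE(N_{T+L}-N_T)-4}L-5\eps\ge2\eta_*(c')-1-5\eps-o(1).
\]
Together with \eqref{E:D}, this shows that $v_t\ge\eta-a$ for large $n$. \hfill$\square$

\end{document}
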